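\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{\bf Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Crt}{\operatorname{Crt}}
\newcommand{\GOI}{\operatorname{GOI}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A short proof of the Kac--Rice representation for\\ locally isotropic Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Gaussian random fields with isotropic increments on $\R^N$. Xu, Yang and Zeng expressed the expected number of their critical points, with prescribed index and critical values, through Gaussian Orthogonally Invariant matrices. We derive their formula by completing a square and performing one Gaussian regression. The argument needs only a dimension-free part of their nondegeneracy condition, which is automatic for $N\ge2$. We also give short proofs of their representation by GOE matrices and of the conjecture of Auffinger and Zeng that they settled.
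\end{abstract}

\section{Introduction}

Random fields with isotropic increments go back to Kolmogorov's work on turbulence \cite{Ko41}, and the Gaussian ones are a standard model of a random energy landscape. For isotropic fields, Fyodorov \cite{Fy04} computed the mean number of critical points with the Gaussian Orthogonal Ensemble (GOE), and Cheng and Schwartzman \cite{CS18} treated general covariances in a fixed dimension; see \cite{AD19,KMI26} for more explicit formulas. For non-isotropic fields, Auffinger and Zeng \cite{AZ20,AZ22} studied the limit $N\to\infty$, and Xu, Yang and Zeng \cite{XYZ23} found exact representations for fixed $N$. Our purpose is to prove the results of \cite{XYZ23} more simply.

We first fix the setting. Let $H$ be a centered Gaussian field on $\R^N$ with
\[
\E\big[(H(x)-H(x'))^2\big]=D(\|x-x'\|^2).
\]
Denote by $\mathcal D_N$ the class of such structure functions $D$, and put $\mathcal D_\infty=\bigcap_N\mathcal D_N$. By \cite{Sch38,Ya57}, every $D\in\mathcal D_N$ has the form
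\begin{equation}\label{DN}
D(r)=Ar+\int_{(0,\infty)}\big(1-\E\cos(\sqrt{rt}\,\theta_1)\big)\,\nu(\dd t),
\end{equation}
where $\theta$ is uniform on the unit sphere of $\R^N$, $A\ge0$ and $\int\frac{t}{1+t}\,\nu(\dd t)<\infty$. Every $D\in\mathcal D_\infty$ has the form
\begin{equation}\label{Dinf}
D(r)=Ar+\int_{(0,\infty)}(1-e^{-rt})\,\nu(\dd t),
\end{equation}
with another pair $(A,\nu)$ of the same kind. Write $i(\cdot)$ for the number of negative eigenvalues of a symmetric matrix. For a Borel set $E\subset\R$ and $0\le R_1<R_2<\infty$, let
\[
\Crt_{N,k}(E,(R_1,R_2))=\#\{x: R_1<\|x\|<R_2,\ \nabla H(x)=0,\ H(x)\in E,\ i(\nabla^2H(x))=k\},
\]
and let $\Crt_N=\sum_{k=0}^N\Crt_{N,k}$. Following \cite{Ma61,CS18}, a centered symmetric Gaussian matrix $M$, possibly degenerate, is called Gaussian Orthogonally Invariant with parameter $c$, or $\GOI(c)$, if
\[
\E[M_{ij}M_{kl}]=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})+c\,\delta_{ij}\delta_{kl}.
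\]
The case $c=0$ is the GOE.

The main theorem of \cite{XYZ23}, Theorem 2.6 there, writes $\E[\Crt_{N,k}]$ and $\E[\Crt_N]$ in terms of $\GOI(c)$ eigenvalues. We know of no proof other than the original one. It conditions the whole Hessian on the value of the field, as in \cite{AZ20}. This destroys orthogonal invariance and leads to a three-parameter ensemble of spiked GOI matrices. The authors find when this ensemble is nondegenerate and construct block models for it. They compute the covariance determinant of $(H,\nabla H,\nabla^2H)$ and show that the two resulting nondegeneracy conditions agree. They then condition a second time and find the index from a signature formula for block matrices.

We change the order of the steps. In the \emph{unconditioned} Hessian, the mixed radial--tangential entries are independent of everything else, and completing a square disposes of them. What remains is a $\GOI(\frac12)$ matrix and two scalars, each having a multiple of the identity as its covariance with the matrix. Regression on such scalars only shifts a GOI matrix and lowers its parameter. The matrix in the theorem is the residual of this regression, so it does not have to be constructed. The spiked ensemble and the three nondegeneracy lemmas of \cite{XYZ23} are not needed.

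Several ingredients are borrowed. The Kac--Rice formula and the Schur complement are used in \cite{AZ20,AZ22,XYZ23}. Regression of a GOI matrix on one scalar is how the isotropic case is handled in \cite{CS18,KMI26}. That the tangential block is conditionally GOI was observed in \cite{XYZ23}. No result of these papers is assumed in our proofs.

In Section \ref{sec2} we prove the main theorem (Theorem \ref{thGOI}) and the GOE representation of \cite[Theorem 2.10]{XYZ23} (Theorem \ref{thGOE}), both under weaker hypotheses than the original ones. In Section \ref{sec3} we reprove the conjecture of \cite{AZ20}, which is \cite[Lemma 3.1 and Theorem 3.3]{XYZ23}. It shows that the GOE representation applies to all smooth fields in the class $\mathcal D_\infty$.

\section{Representations in a fixed dimension}\label{sec2}

\subsection{Two facts on Gaussian matrices}

\begin{lemma}\label{square}
Let $\kappa>0$ and
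\[
W=\begin{pmatrix}h&\xi^\T\\ \xi&2\kappa B\end{pmatrix},
\]
where $B$ is an almost surely invertible symmetric $n\times n$ matrix with eigenvalues $\mu_1\le\dots\le\mu_n$. Let $Y$ be a random variable, and suppose that $\xi\sim N(0,2\kappa^2\I)$ is independent of $(Y,h,B)$. Then there is a standard Gaussian vector $Z$, independent of $(Y,h,B)$, such that
\[
\det W=(2\kappa)^n\,\eta\prod_{j}\mu_j,\qquad i(W)=i(B)+\one\{\eta<0\},\qquad\text{where }\ \eta=h-\kappa\sum_{j}\frac{Z_j^2}{\mu_j}.
\]
\end{lemma}

\begin{proof}
Choose an orthogonal $V$, measurable in $B$, with $VBV^\T=\operatorname{diag}(\mu_j)$. Given $(Y,h,B)$, the vector $Z=V\xi/(\sqrt2\kappa)$ is standard Gaussian. The quadratic form of $W$ at $(a,V^\T z)$ is
\[
ha^2+2\sqrt2\kappa a\sum_jZ_jz_j+2\kappa\sum_j\mu_jz_j^2=\eta a^2+2\kappa\sum_j\mu_j\Big(z_j+\frac{aZ_j}{\sqrt2\mu_j}\Big)^2.
\]
Thus $W$ is congruent to $\operatorname{diag}(\eta,2\kappa\mu_1,\dots,2\kappa\mu_n)$ by a matrix of determinant $\pm1$. This preserves both the determinant and the index.
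\end{proof}

\begin{lemma}\label{regress}
Let $B$ be $\GOI(c_0)$. Let $X_1,X_2$ be independent standard Gaussian variables, jointly Gaussian with $B$, such that $\E[X_lB]=q_l\I$ for $l=1,2$. Then $M=B-(q_1X_1+q_2X_2)\I$ is $\GOI(c_0-q_1^2-q_2^2)$ and is independent of $(X_1,X_2)$.
\end{lemma}

\begin{proof}
We have $\E[X_1M]=\E[X_2M]=0$ and $\E[M_{ij}M_{kl}]=\E[B_{ij}B_{kl}]-(q_1^2+q_2^2)\delta_{ij}\delta_{kl}$.
\end{proof}

\subsection{The Kac--Rice integral}

We work under the standing hypotheses of \cite{AZ20,XYZ23}.

\begin{assumption}[Smoothness]\label{A1}
The derivative $D^{(4)}(0)$ exists, is finite and is nonzero.
\end{assumption}

\begin{assumption}[Pinning]\label{A2}
The field vanishes at the origin.
\end{assumption}

By the usual moment criterion for characteristic functions, Assumption \ref{A1} gives $0<\int t^4\,\nu(\dd t)<\infty$. Hence $D$ is $C^4$ on $[0,\infty)$ with $D'(0)>0>D''(0)$, and Kolmogorov's criterion gives $H$ paths of class $C^3$. For $r=\rho^2>0$ we write
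\[
\kappa=\sqrt{-D''(0)},\qquad P=2rD''(r),\qquad Q=D'(r)-D'(0),\qquad \sigma_Y^2=D(r)-\frac{rD'(r)^2}{D'(0)}.
\]
By Assumption \ref{A2}, $\E[H(x)H(x')]=\frac12[D(\|x\|^2)+D(\|x'\|^2)-D(\|x-x'\|^2)]$. In particular, the law of $H$ is invariant under orthogonal maps. Differentiating this covariance gives, at $x=\rho e_1$,
\begin{equation}\label{cov}
\begin{gathered}
\E[H^2]=D(r),\qquad \E[H\nabla H]=\rho D'(r)e_1,\qquad \E[H\nabla^2H]=Pe_1e_1^\T+Q\I,\\
\E[\partial_iH\,\partial_jH]=D'(0)\delta_{ij},\qquad \E[\partial_kH\,\partial_{ij}H]=0,\\
\E[\partial_{ij}H\,\partial_{kl}H]=2\kappa^2(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}+\delta_{ij}\delta_{kl}).
\end{gathered}
\end{equation}
At this point $x$, define $Y$, $h$, $\xi$ and the $(N-1)\times(N-1)$ matrix $B$ by
\[
Y=H-\frac{\rho D'(r)}{D'(0)}\,\partial_1H,\qquad \nabla^2H=\begin{pmatrix}h&\xi^\T\\ \xi&2\kappa B\end{pmatrix}.
\]
By \eqref{cov}, the gradient $\nabla H$, the vector $\xi\sim N(0,2\kappa^2\I)$ and the triple $(Y,h,B)$ are independent. The law of the triple is given by
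\begin{equation}\label{triple}
\begin{gathered}
B\sim\GOI(\tfrac12),\qquad \E[Y^2]=\sigma_Y^2,\qquad \E[h^2]=6\kappa^2,\\
\E[Yh]=P+Q,\qquad \E[YB]=\frac{Q}{2\kappa}\I,\qquad \E[hB]=\kappa\I.
\end{gathered}
\end{equation}
The matrix $B$ is distributed as a GOE matrix plus an independent scalar matrix, so it is almost surely invertible.

We use the Kac--Rice formula in the following form \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW09}. If a Gaussian field $H$ on $\R^N$ has $C^3$ paths and $\nabla H(x)$ has a density $p_x$ for every $x$, then for Borel $T\subset\R^N$ and Borel $F\ge0$,
\[
\E\sum_{x\in T:\,\nabla H(x)=0}F(H(x),\nabla^2H(x))=\int_T\E\big[|\det\nabla^2H(x)|\,F(H(x),\nabla^2H(x))\,\big|\,\nabla H(x)=0\big]\,p_x(0)\,\dd x.
\]
The reference takes $T$ compact and $F$ bounded and continuous, and both sides are then finite. The general case follows because each side integrates $\one_TF$ against a measure.

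In our case the integrand is radial, $p_x(0)=(2\pi D'(0))^{-N/2}$, and conditioning on $\nabla H=0$ simply replaces $H$ by $Y$. The unit sphere has area $2\pi^{N/2}/\Gamma(N/2)$. Polar coordinates and Lemma \ref{square} therefore give
\begin{equation}\label{master}
\E[\Crt_{N,k}(E,(R_1,R_2))]=\frac{C_N}{2\kappa}\int_{R_1}^{R_2}\E\Big[|\eta|\prod_{j=1}^{N-1}|\mu_j|\ ;\ Y\in E,\ i(B)+\one\{\eta<0\}=k\Big]\rho^{N-1}\,\dd\rho,
\end{equation}
where $\mu_j$ and $\eta$ are as in that lemma and
\[
C_N=\frac{2(-2D''(0))^{N/2}}{D'(0)^{N/2}\,\Gamma(N/2)}.
\]
For $N=1$, empty sums are $0$ and empty products are $1$. Both representations below come from \eqref{master}, by writing the Gaussian triple $(Y,h,B)$ in two ways.

\subsection{The GOI representation}

The hypothesis of \cite[Theorem 2.6]{XYZ23} is that, for all $r>0$,
\begin{equation}\label{theirs}
\sigma_Y^2>\frac{(N+1)P^2+4PQ+2NQ^2}{4(N+2)\kappa^2}.
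\end{equation}
The right side equals $\frac{(P+Q)^2}{6\kappa^2}+\frac{(N-1)(P-2Q)^2}{12(N+2)\kappa^2}$. Hence \eqref{theirs} implies
\begin{equation}\label{ours}
6\kappa^2\sigma_Y^2>(P+Q)^2,
\end{equation}
which says that the pair $(Y,h)$ is nondegenerate. This is all we shall use.

When $\sigma_Y>0$, put
\[
\alpha=\frac{P}{r\sigma_Y},\qquad \beta=\frac{Q}{\sigma_Y},\qquad \gamma=\alpha r+\beta,\qquad m_1=\frac{\gamma u}{\sigma_Y},\qquad m_2=\frac{\beta u}{\sigma_Y}.
\]
Under \eqref{ours} we may also define $\tau>0$, $m_3$ and $c$ by
\[
\tau^2=6\kappa^2-\gamma^2,\qquad m_3=\frac{m_2}{2\kappa}+\frac{(2\kappa^2-\beta\gamma)y}{\tau^2},\qquad c=\frac{4\kappa^2-2\beta^2-\alpha^2r^2}{2\tau^2}.
\]
The quantities $\alpha,\beta,m_1,m_2,m_3,c$ are those of \cite{XYZ23}. Let $\varphi_s$ be the $N(0,s^2)$ density. Given eigenvalues $\lambda_1\le\dots\le\lambda_{N-1}$, we set $\lambda_j=-\infty$ for $j\le0$ and $\lambda_j=\infty$ for $j\ge N$.

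\begin{theorem}\label{thGOI}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and that \eqref{ours} holds for $R_1^2<r<R_2^2$, as it does under \eqref{theirs}. Then for every Borel set $E\subset\R$ and $k=0,\dots,N$,
\[
\E[\Crt_{N,k}(E,(R_1,R_2))]=C_N\int_{R_1}^{R_2}\!\int_E\int_\R\E\big[|\Delta|\,\one_{A_k}\big]\,\varphi_\tau(2\kappa y)\,\varphi_{\sigma_Y}(u)\,\rho^{N-1}\,\dd y\,\dd u\,\dd\rho.
\]
Here $\lambda_1\le\dots\le\lambda_{N-1}$ are the eigenvalues of an $(N-1)\times(N-1)$ $\GOI(c)$ matrix, $Z$ is an independent standard Gaussian vector in $\R^{N-1}$, and
\begin{align*}
\Delta&=(m_1+2\kappa y)\prod_{j}(\lambda_j+m_3)-\kappa\sum_{l}Z_l^2\prod_{j\ne l}(\lambda_j+m_3),\\
\eta'&=m_1+2\kappa y-\kappa\sum_l\frac{Z_l^2}{\lambda_l+m_3},\\
A_k&=\{\lambda_k<-m_3<\lambda_{k+1},\ \eta'>0\}\cup\{\lambda_{k-1}<-m_3<\lambda_k,\ \eta'<0\}.
\end{align*}
The same formula without $\one_{A_k}$ gives $\E[\Crt_N(E,(R_1,R_2))]$.
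\end{theorem}

\begin{proof}
By \eqref{triple}, the variables $X_1=Y/\sigma_Y$ and $X_2=(h-\gamma X_1)/\tau$ are independent and standard. They satisfy $\E[X_lB]=q_l\I$ with
\[
q_1=\frac{\beta}{2\kappa},\qquad q_2=\frac{2\kappa^2-\beta\gamma}{2\kappa\tau}.
\]
Lemma \ref{regress} gives $B=M+(q_1X_1+q_2X_2)\I$, where $M$ is independent of $(X_1,X_2)$ and is GOI with parameter
\[
\frac12-q_1^2-q_2^2=\frac{(2\kappa^2-\beta^2)(6\kappa^2-\gamma^2)-(2\kappa^2-\beta\gamma)^2}{4\kappa^2\tau^2}=\frac{4\kappa^2-2\beta^2-(\gamma-\beta)^2}{2\tau^2}=c.
\]
Let $\lambda_j$ be the eigenvalues of $M$. In \eqref{master}, integrate over the values $u$ of $\sigma_YX_1$ and $y$ of $\tau X_2/(2\kappa)$, whose joint density is $2\kappa\,\varphi_{\sigma_Y}(u)\varphi_\tau(2\kappa y)$. At these values,
\[
Y=u,\qquad h=m_1+2\kappa y,\qquad \mu_j=\lambda_j+m_3.
\]
Hence $\eta=\eta'$ and $\eta\prod_j\mu_j=\Delta$. Where $\Delta\ne0$, the event $\{i(B)+\one\{\eta<0\}=k\}$ is $A_k$. This proves the first formula, and summing \eqref{master} over $k$ gives the second.
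\end{proof}

\begin{remark}
Expanding the definition of $c$ gives
\[
2\tau^2\sigma_Y^2\,\big(1+(N-1)c\big)=4(N+2)\kappa^2\sigma_Y^2-(N+1)P^2-4PQ-2NQ^2.
\]
So for $N\ge2$, \eqref{theirs} gives $c>-1/(N-1)$, the range in which \cite{CS18} provides a joint density for the $\lambda_j$.
\end{remark}

\begin{remark}
For $N\ge2$, condition \eqref{ours} follows from Assumptions \ref{A1} and \ref{A2}. We adapt a standard argument for stationary fields; see \cite[Appendix A]{BMM23}. By \eqref{DN}, $D(s^2)=As^2+\int_\R(1-\cos s\omega)\,m(\dd\omega)$, where $m$ is the image under $(t,\theta)\mapsto\sqrt t\,\theta_1$ of the product of $\nu$ and the law of $\theta$. This measure is nonzero, and it has no atoms when $N\ge2$. At $\rho e_1$,
\[
\operatorname{Var}(a_0H+a_1\partial_1H+a_2h)\ge\frac12\int_\R\big|a_0(1-e^{-\mathrm i\rho\omega})+\mathrm ia_1\omega-a_2\omega^2\big|^2\,m(\dd\omega).
\]
Unless $a_0=a_1=a_2=0$, the entire function inside the modulus has only countably many zeros, so the integral is positive. Thus $(Y,h)$ is nondegenerate.
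\end{remark}

\subsection{The GOE representation}

In \cite[Theorem 2.10]{XYZ23} the GOE representation is obtained under the following hypothesis, which originates in \cite{AZ20}.

\begin{assumption}\label{A3}
For all $r>0$ we have $\sigma_Y>0$ and
\[
\beta\gamma<2\kappa^2,\qquad \alpha r\gamma<4\kappa^2,\qquad \alpha\beta>0.
\]
\end{assumption}

Under this assumption the weights $\beta/\gamma$ and $\alpha r/\gamma$ are positive and add up to one. Averaging $2\beta\gamma<4\kappa^2$ and $\alpha r\gamma<4\kappa^2$ with these weights gives
\begin{equation}\label{goecond}
2\beta^2+\alpha^2r^2<4\kappa^2,
\end{equation}
and this weaker condition suffices. Define $\tau_0,\mathrm b>0$ and $\overline{\mathrm a}$ by
\[
\tau_0^2=2\kappa^2-\beta^2,\qquad \mathrm b^2=4\kappa^2-\frac{2\kappa^2\alpha^2r^2}{\tau_0^2},\qquad \overline{\mathrm a}=\frac{2\kappa^2\alpha r}{\tau_0^2}\Big(\frac u{\sigma_Y}+\frac{\beta y}{\kappa}\Big)-2\kappa y.
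\]
Let $\psi(a)=a\Phi(a/\mathrm b)+\mathrm b\,\varphi_1(a/\mathrm b)$, where $\Phi$ is the standard normal distribution function. This is the mean of the positive part of an $N(a,\mathrm b^2)$ variable.

\begin{theorem}\label{thGOE}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and that $\sigma_Y>0$ and \eqref{goecond} hold for $R_1^2<r<R_2^2$, as they do under Assumption \ref{A3}. Then for every Borel set $E\subset\R$ and $k=0,\dots,N$,
\[
\E[\Crt_{N,k}(E,(R_1,R_2))]=C_N\int_{R_1}^{R_2}\!\int_E\int_\R\E\Big[\Psi_k\prod_{j}|\lambda_j-y|\Big]\varphi_{\tau_0}(2\kappa y+m_2)\,\varphi_{\sigma_Y}(u)\,\rho^{N-1}\,\dd y\,\dd u\,\dd\rho.
\]
Here $\lambda_1\le\dots\le\lambda_{N-1}$ are the eigenvalues of an $(N-1)\times(N-1)$ GOE matrix, $Z$ is an independent standard Gaussian vector, and
\[
\Psi_k=\psi(\mathrm a_N)\one\{\lambda_k<y<\lambda_{k+1}\}+\psi(-\mathrm a_N)\one\{\lambda_{k-1}<y<\lambda_k\},\qquad \mathrm a_N=\overline{\mathrm a}-\kappa\sum_j\frac{Z_j^2}{\lambda_j-y}.
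\]
Replacing $\Psi_k$ by $\psi(\mathrm a_N)+\psi(-\mathrm a_N)$ gives $\E[\Crt_N(E,(R_1,R_2))]$.
\end{theorem}

\begin{proof}
Take a GOE matrix $G$, a variable $\zeta\sim N(0,\frac12)$ and standard Gaussian variables $g,g'$, all independent. The triple
\[
B=G-\zeta\I,\qquad h=2\kappa(g-\zeta),\qquad \frac Y{\sigma_Y}=\frac{\alpha r}{2\kappa}\,g-\frac\beta\kappa\,\zeta+\sqrt{1-\frac{2\beta^2+\alpha^2r^2}{4\kappa^2}}\;g'
\]
has the covariances \eqref{triple}, so we may use it in \eqref{master}. Given $Y=u$, the variable $2\kappa\zeta$ is $N(-m_2,\tau_0^2)$. Thus $(Y,\zeta)$ has density $2\kappa\,\varphi_{\sigma_Y}(u)\varphi_{\tau_0}(2\kappa y+m_2)$.

The variable $Y/\sigma_Y+\beta\zeta/\kappa$ is independent of $\zeta$, has variance $\tau_0^2/(2\kappa^2)$, and has covariance $\alpha r$ with $2\kappa g$. Hence, given $Y=u$, $\zeta=y$, $G$ and $Z$, we have $h\sim N(\overline{\mathrm a},\mathrm b^2)$, $\mu_j=\lambda_j-y$ and $\eta\sim N(\mathrm a_N,\mathrm b^2)$. Integrating $|\eta|$ over $\{\eta>0\}$ and over $\{\eta<0\}$ in \eqref{master} gives the two terms of $\Psi_k$. The last assertion follows by summing over $k$.
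\end{proof}

\section{Structure functions in $\mathcal D_\infty$}\label{sec3}

Auffinger and Zeng \cite{AZ20} conjectured that Assumption \ref{A3} is automatic in the class $\mathcal D_\infty$, and this was proved in \cite{XYZ23}. We split $\sigma_Y^2$ into the same two terms as that proof. There they are estimated by two separate arguments on integrals against $\nu$, while here both are controlled by the log-convexity of $D'$. Our treatment of the first term is the integral form of a step in \cite[Example 3.4]{XYZ23}.

\begin{theorem}\label{thconj}
If $D\in\mathcal D_\infty$ satisfies Assumption \ref{A1}, then it satisfies Assumption \ref{A3}. Consequently, Theorem \ref{thGOE} applies to the associated pinned field in every dimension.
\end{theorem}

\begin{proof}
By \eqref{Dinf}, $f(s):=D'(s)=A+\int te^{-st}\,\nu(\dd t)$ is positive, strictly decreasing and convex. In particular $P,Q<0$. The Cauchy--Schwarz inequality gives $f'^2\le ff''$, so $-f'/f$ is nonincreasing. Therefore
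\[
-f'(s)\le\frac{\kappa^2f(s)}{f(0)}<\kappa^2\qquad(s>0).
\]
Since $D(r)=\int_0^rf(s)\,\dd s$, it follows that
\begin{align*}
\kappa^2\sigma_Y^2&=\int_0^r\kappa^2\,\big(f(s)-f(r)\big)\,\dd s+r\,\frac{\kappa^2f(r)}{f(0)}\,\big(f(0)-f(r)\big)\\
&>-\int_0^rf'(s)\big(f(s)-f(r)\big)\,\dd s-rf'(r)\big(f(0)-f(r)\big)=\tfrac12Q(Q+P).
\end{align*}
Thus $\sigma_Y>0$, $\alpha\beta>0$ and $\beta\gamma<2\kappa^2$. Finally, convexity gives $|Q|=\int_0^r|f'(s)|\,\dd s\ge r|f'(r)|=|P|/2$, whence $\alpha r\gamma\le2\beta\gamma<4\kappa^2$.
\end{proof}

\begin{remark}
The representation \eqref{Dinf} served only to show that $D'$ is positive, strictly decreasing and log-convex. Any $D\in\mathcal D_N$ with these properties that satisfies Assumption \ref{A1} therefore satisfies Assumption \ref{A3}.
\end{remark}

\end{document}
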